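\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\JJ}{\mathbb J}
\newcommand{\brF}{\breve F}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\brK}{\breve{\mathcal K}}
\newcommand{\brP}{\breve{\mathcal P}}
\newcommand{\sA}{\breve{\mathscr A}}
\newcommand{\fka}{\mathfrak a}
\newcommand{\tW}{\tilde W}
\newcommand{\tSS}{\tilde{\mathbb S}}
\newcommand{\EO}{\mathrm{EO}^K_{\sigma,\mathrm{cox}}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that Bruhat-Tits strata are $\JJ$-strata}
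\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine Deligne-Lusztig variety of Coxeter type carries two natural stratifications, the Bruhat-Tits stratification and the $\JJ$-stratification of Chen and Viehmann. G\"ortz proved that they agree at maximal parahoric level, and Shimada extended the basic case to all parahoric levels.

We give an elementary proof of these results. It comes down to comparing the signs of a few affine functions on finite subsets of one apartment.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Affine Deligne-Lusztig varieties serve as group-theoretic models for the special fibers of Rapoport-Zink spaces. In the cases \emph{of Coxeter type}, classified in \cite{GH} and \cite{GHN}, the basic ones are unions of classical Deligne-Lusztig varieties indexed by facets of a building. This is the Bruhat-Tits (BT) stratification, whose prototype appears in the work of Vollaard and Wedhorn \cite{VW}. Chen and Viehmann \cite{CV} introduced another decomposition, the $\JJ$-stratification, which makes sense for every affine Deligne-Lusztig variety. They conjectured that it recovers the BT stratification, and G\"ortz \cite{G} proved this. Our aim is to give a simpler proof of his theorem.

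Let $G$ be a connected reductive group over a non-archimedean local field $F$. We write $\brF$ for the completed maximal unramified extension of $F$ and $\sigma$ for its Frobenius. A translation $\mu$, a rational parahoric subgroup $\brK$ of type $K$ and an element $b\in G(\brF)$ define a subset $X(\mu,b)_K$ of $G(\brF)/\brK$, on which the $\sigma$-centralizer $\JJ$ of $b$ acts. The $\JJ$-stratum of a point $g\brK$ is specified by the double cosets $\brK j^{-1}g\brK$ for $j\in\JJ$. As in \cite{G}, the element $b$ is a particular representative of its $\sigma$-conjugacy class; see Sections~\ref{sec:adlv} and~\ref{sec:nonbasic}.

\begin{theorem}[Theorem~\ref{thm:main}, Proposition~\ref{prop:nonbasic}]
Suppose that $(G,\mu,K)$ is of Coxeter type.
\begin{enumerate}
\item For basic $b$, the $\JJ$-strata of $X(\mu,b)_K$ are exactly its BT strata.
\item If $G$ is adjoint with connected affine Dynkin diagram and $\brK$ is a maximal parahoric subgroup, the same holds for non-basic $b$.
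\end{enumerate}
\end{theorem}

With the hypotheses of (2) imposed in both parts, this is the main theorem of \cite{G}. Part (1) in the stated generality is due to Shimada \cite[Theorem A]{Sh}, who also proves a converse that we do not discuss.

Both earlier proofs deduce from a theorem of Lusztig \cite[Cor.~2.5]{Lu} that every BT stratum lies in a $\JJ$-stratum. The harder step is to tell two BT strata apart. G\"ortz uses projections between residues, extends galleries by means of acute cones, and ends with a case analysis of subexpressions. Shimada's argument is considerably shorter and is the closest to ours. Using a long rational translation and a cancellation property of the Demazure product, he turns an equality of $\brK$-double cosets into a Bruhat inequality between one-sided cosets. He then recovers the stratum by subword arguments.

From these papers we take the formula for the relative position on a stratum and the idea of going far out along a rational translation. However, we retain only one real number from each double coset, a Euclidean distance. After moving two strata into standard position, we represent each of them by a finite set of points in the apartment. Expanding the square of the distance shows that the $\JJ$-stratum determines which signs the Frobenius orbit sums of simple affine roots take on this set (Lemma~\ref{lem:detect}). These signs can be read off from the Dynkin diagram (Lemma~\ref{lem:signs}), and they distinguish the strata.

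The argument needs no Demazure products, no inequalities in the Bruhat order and no passage from double cosets to one-sided cosets. We also replace Lusztig's theorem, and the reduction to it, by a short direct computation (Lemma~\ref{lem:position}). Apart from the Iwahori-Bruhat decomposition and basic facts on reflection groups, we quote only the description of the BT strata from \cite{GH} and \cite{GHN}, from which the earlier proofs start as well.

\emph{Outline of the paper.} Section 1 sets up the notation. Section 2 introduces the $\JJ$-stratification and the distance that we extract from it. The comparison with the BT stratification is carried out in Section 3.

\section{Preliminaries}

\subsection{Notation}

Choose a maximal $\brF$-split torus of $G$, defined over $F$, whose apartment $\sA$ in the reduced building over $\brF$ contains a $\sigma$-stable alcove $\fka$. Let $N$ be the normalizer of this torus, $\brI$ the Iwahori subgroup of $\fka$, and $\tW$ the Iwahori-Weyl group, with length function $\ell$. The set $\tSS$ of reflections in the walls of $\fka$ generates the affine Weyl group $W_a\subseteq\tW$. We have $G(\brF)=\bigsqcup_{y\in\tW}\brI y\brI$, and for $y\in\tW$, $s\in\tSS$,
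\begin{equation}\label{eq:tits}
\brI y\brI s\brI=
\begin{cases}
\brI ys\brI & \text{if } \ell(ys)>\ell(y),\\
\brI ys\brI\cup\brI y\brI & \text{if } \ell(ys)<\ell(y).
\end{cases}
\end{equation}

Suppose that $P\subseteq\tSS$ generates a finite group $W_P$, and let $\brP_P=\brI W_P\brI$ be the associated parahoric subgroup. A coset $yW_P$ has a unique shortest element $u$, and $\ell(up)=\ell(u)+\ell(p)$ for $p\in W_P$. Its longest element is its only element $z$ with $\ell(zs)<\ell(z)$ for all $s\in P$. The analogous facts hold for the cosets $W_Py$, whose shortest elements form the set ${}^P\tW$.

We fix a $\sigma$-stable $K\subseteq\tSS$ with $W_K$ finite and put $\brK=\brP_K$. Then $\brK\backslash G(\brF)/\brK=W_K\backslash\tW/W_K$ by \cite[Prop.~8]{HR}. Let $\pi\colon G(\brF)/\brI\to G(\brF)/\brK$ be the projection.

\subsection{The standard apartment}

Give $\sA$ a Euclidean metric invariant under $\tW$ and $\sigma$. For $s\in\tSS$, let $a_s\colon\sA\to\mathbb R$ be the signed distance from the wall of $s$, positive on $\fka$. Its gradient $e_s$ is a unit vector, and $sx=x-2a_s(x)e_s$. We use three standard facts, see \cite[Ch.~V, \S3]{Bou}.
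\begin{enumerate}
\item[(A1)] For $y\in\tW$, we have $a_s\ge0$ on $y\overline{\fka}$ if $\ell(sy)>\ell(y)$, and $a_s\le 0$ on $y\overline{\fka}$ otherwise.
\item[(A2)] For $s\ne t$, we have $\langle e_s,e_t\rangle\le0$, with equality if and only if $st=ts$.
\item[(A3)] If $W_P$ is finite, the vectors $e_s$, $s\in P$, are linearly independent.
\end{enumerate}
We fix a point $v\in\overline{\fka}$ whose stabilizer in $W_a$ is $W_K$. Thus $a_s(v)=0$ for $s\in K$, and $a_s(v)>0$ for $s\notin K$.

\subsection{Affine Deligne-Lusztig varieties}\label{sec:adlv}

Fix a translation $\mu\in\tW$ and let $\Adm(\mu)\subset\tW$ be its admissible set. For $b\in G(\brF)$ and $w\in\tW$, put
\begin{align*}
X_w(b)&=\{g\brI;\ g^{-1}b\sigma(g)\in\brI w\brI\},\\
X(\mu,b)_K&=\{g\brK;\ g^{-1}b\sigma(g)\in\brK\Adm(\mu)\brK\},\\
\JJ_b&=\{g\in G(\brF);\ g^{-1}b\sigma(g)=b\}.
\end{align*}

Let $\tau$ be the element of length $0$ with $\Adm(\mu)\subset W_a\tau$. In the basic case we take for $b$ any lift of $\tau$ to $N(\brF)$, again called $\tau$, and write $\JJ=\JJ_\tau$. This is the group of fixed points of $\theta=\operatorname{Int}(\tau)\circ\sigma$. The automorphism $\theta$ preserves $\brI$ and acts compatibly on $\tW$ and $\sA$. On $\sA$ it is an isometry stabilizing $\fka$, so it has finite order there, fixes the barycenter of $\fka$, and permutes the functions $a_s$.

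Every $\theta$-fixed element $u\in\tW^\theta$ has a lift $\dot u\in\JJ\cap N(\brF)$, and
\begin{equation}\label{eq:bruhatJ}
\JJ=\bigsqcup_{u\in\tW^\theta}(\JJ\cap\brI)\,\dot u\,(\JJ\cap\brI).
\end{equation}
This is the Iwahori-Bruhat decomposition for the inner form of $G$ with Frobenius $\theta$; see \cite[Theorem 1.4, Lemma 1.6]{Ri}.

\section{The $\JJ$-stratification}

\subsection{Definition of the strata}

For $g,h\in G(\brF)$, write $\inv_K(g,h)=\brK g^{-1}h\brK$.

\begin{definition}[{\cite[\S2]{CV}, \cite[\S2.1]{G}}]
The \emph{$\JJ_b$-strata} of $X(\mu,b)_K$ are the non-empty fibers of the map $g\brK\mapsto(\inv_K(j,g))_{j\in\JJ_b}$.
\end{definition}

Since $\inv_K(j,ig)=\inv_K(i^{-1}j,g)$, the group $\JJ_b$ permutes these strata.

\subsection{A numerical invariant}

For $y\in\tW$ and $g\in\brK y\brK$, set
\[
\|g\|=\|y\|=|yv-v|.
\]
This is well defined because $W_K$ acts by isometries fixing $v$. For every $j\in\JJ_b$, the function $g\brK\mapsto\|jg\|$ is constant on each $\JJ_b$-stratum.

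\begin{lemma}\label{lem:far}
If $W_P$ is finite and $z$ is the longest element of $zW_P$, then $\|z\|=\max_{y\in zW_P}\|y\|$.
\end{lemma}

\begin{proof}
If $s\in\tSS$ and $\ell(ys)>\ell(y)$, then (A1) gives
\[
\|ys\|^2-\|y\|^2=|sv-y^{-1}v|^2-|v-y^{-1}v|^2=4\,a_s(v)\,a_s(y^{-1}v)\ge0.
\]
From any element of $zW_P$, one reaches $z$ by such steps.
\end{proof}

\section{The Coxeter case}

\subsection{The setting}

Let $\EO$ be the set of those $w\in\Adm(\mu)\cap{}^K\tW$ which can be written as
\begin{equation}\label{eq:cox}
w=t_1\cdots t_d\,\tau,\qquad d=\ell(w),
\end{equation}
where the $t_i\in\tSS$ lie in pairwise distinct $\theta$-orbits, and the union $P_w$ of these orbits generates a finite group. From now on $(G,\mu,K)$ is \emph{of Coxeter type}, that is, the sets $\pi(X_w(\tau))$ with $w\in\EO$ cover $X(\mu,\tau)_K$.

For $w\in\EO$, let $\Sigma_w$ consist of those $s\in\tSS\setminus P_w$ which fail to commute with some element of $P_w$, or whose $\theta$-orbit is not contained in $K$. Put $Q_w=\tSS\setminus\Sigma_w$. The sets $P_w\subseteq Q_w$ are $\theta$-stable.

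If $\tSS\setminus K$ has just one element, this is the set $\Sigma_w$ of \cite[\S3.1]{G}. Indeed, for $d=0$ it is the orbit of that element. For $d>0$ that element is $t_1$, so $\Sigma_w$ is the set of neighbors of $P_w$.

\subsection{The Bruhat-Tits stratification}

For $w\in\EO$, put
\[
Y(w)=\pi\bigl(X_w(\tau)\cap\brP_{P_w}/\brI\bigr).
\]
The following description is due to G\"ortz and He \cite{GH} at maximal level, and to G\"ortz, He and Nie in general.

\begin{proposition}[{\cite[\S2.4]{GHN}}]\label{prop:BT}
\leavevmode
\begin{enumerate}
\item For $w\in\EO$, the group $W_{Q_w}$ is finite, and $Y(w)$ is non-empty and stable under $\JJ\cap\brP_{Q_w}$. Moreover,
\[
X(\mu,\tau)_K=\bigsqcup_{w\in\EO}\ \bigsqcup_{j\in\JJ/(\JJ\cap\brP_{Q_w})}jY(w).
\]
\item An element $w\in\EO$ is determined by $P_w$.
\end{enumerate}
\end{proposition}

In the notation of \cite{GHN}, $P_w=\operatorname{supp}_\sigma(w)$ and $Q_w=P_w\cup I(K,w,\sigma)$. The sets $jY(w)$ are the \emph{BT strata}.

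\begin{theorem}\label{thm:main}
The $\JJ$-strata of $X(\mu,\tau)_K$ are exactly its BT strata.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Each BT stratum lies in a $\JJ$-stratum}

The formula in the next lemma was derived from Lusztig's theorem in \cite[\S3.3]{G}; see also \cite[Lemma 3.1]{Sh}. We prove it directly by following a Bruhat cell along the word \eqref{eq:cox}, in the spirit of \cite[\S2]{Lu}.

\begin{lemma}\label{lem:position}
Let $w\in\EO$, $u\in\tW$ and $j\in\JJ\cap\brI u\brI$. Then $jY(w)\subseteq\brI z\brK/\brK$, where $z$ is the longest element of $uW_{P_w}$.
\end{lemma}

\begin{proof}
A point of $jY(w)$ has a representative $g\in j\brP_{P_w}$ with $g\brI\in X_w(\tau)$. By \eqref{eq:tits}, $g\in\brI y\brI$ for some $y\in uW_{P_w}$. We show that $y=z$.

The element $\theta(g)$ lies both in $\brI\theta(y)\brI$ and in $g\brI t_1\cdots t_d\brI$. So \eqref{eq:tits} yields a sequence $y=y_0,y_1,\dots,y_d=\theta(y)$ such that, for each $i$, either
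\[
\text{(a)}\ \ y_i=y_{i-1}t_i,\qquad\text{or}\qquad\text{(b)}\ \ y_i=y_{i-1}\ \text{ and }\ \ell(y_{i-1}t_i)<\ell(y_{i-1}).
\]
Let $x_i$ be the image of the barycenter of $\fka$ under $y_i^{-1}$. Then $x_i-x_{i-1}=c_ie_{t_i}$ for some $c_i\in\mathbb R$. In case (a) we have $c_i\ne0$, because $x_{i-1}$ lies on no wall. Since $x_d=\theta(x_0)$,
\[
\theta(x_0)-x_0=c_1e_{t_1}+\dots+c_de_{t_d}.
\]
Average this equation over the powers of $\theta$. The left side becomes $0$. As the $t_i$ lie in distinct orbits, (A3) forces all $c_i$ to vanish.

Thus every step is of type (b), which gives $\theta(y)=y$ and $\ell(yt_i)<\ell(y)$ for all $i$. Applying powers of $\theta$, we get $\ell(yt)<\ell(y)$ for all $t\in P_w$. Hence $y=z$.
\end{proof}

For $i,j\in\JJ$, the lemma applied to $j^{-1}i$ shows that $\inv_K(j,-)$ is constant on $iY(w)$. So each BT stratum is contained in a $\JJ$-stratum.

\subsection{Distinct BT strata lie in distinct $\JJ$-strata}

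To $w\in\EO$ we attach the finite set
\[
M_w=W_{P_w}v\subseteq\sA.
\]
To $s\in\tSS$, with $\theta$-orbit $O_s$, we attach a $\theta$-invariant affine function and its gradient:
\[
\beta_s=\sum_{t\in O_s}a_t,\qquad \lambda_s=\sum_{t\in O_s}e_t.
\]

\begin{lemma}\label{lem:detect}
Let $s\in\tSS$. For $u\in\tW^\theta$ and $w\in\EO$, the $\JJ$-stratum containing $\dot uY(w)$ determines whether $\beta_s$ takes a positive value on $uM_w$, and whether it takes a negative value there.
\end{lemma}

\begin{proof}
Choose $r>0$ such that $W_a$ contains the translation by $re_s$. It then contains the translations by $re_t$ for all $t\in O_s$. So for $n\in r\mathbb Z$, the translation by $n\lambda_s$ is a $\theta$-fixed element of $W_a$. Let $j_n\in\JJ$ be a lift of it. For $g\brK\in\dot uY(w)$, Lemmas~\ref{lem:position} and~\ref{lem:far} give
\begin{align*}
\|j_ng\|^2&=\max_{x\in uM_w}|x+n\lambda_s-v|^2\\
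&=n^2|\lambda_s|^2-2n\beta_s(v)+\max_{x\in uM_w}\bigl(|x-v|^2+2n\beta_s(x)\bigr).
\end{align*}
The last maximum, as a function of $n$, therefore depends only on the $\JJ$-stratum. It tends to $+\infty$ as $n\to+\infty$ exactly when $\beta_s$ takes a positive value on $uM_w$. It tends to $+\infty$ as $n\to-\infty$ exactly when $\beta_s$ takes a negative value there.
\end{proof}

\begin{lemma}\label{lem:signs}
On $M_w$, the function $\beta_s$ takes a negative value if and only if $s\in P_w$. It takes a positive value if $s\in\Sigma_w$.
\end{lemma}

\begin{proof}
If $s\notin P_w$, then $\beta_s\ge0$ on $M_w$ by (A1). If $s\in P_w$, the values of $\beta_s$ on $M_w$ sum to $0$, since each $t\in O_s$ preserves $M_w$ and changes the sign of $a_t$. So it suffices to show that if $\beta_s$ vanishes on $M_w$, then $s\notin P_w\cup\Sigma_w$.

Assume that it vanishes. From $\beta_s(v)=0$ we get $O_s\subseteq K$. Consider the points $v_i=t_i\cdots t_1v\in M_w$, with $t_i$ as in \eqref{eq:cox}. We have $v_i\ne v_{i-1}$, for otherwise deleting $t_i$ from $w$ would give a shorter element of $W_Kw$. Hence $v_i-v_{i-1}$ is a non-zero multiple of $e_{t_i}$, and so $\langle\lambda_s,e_{t_i}\rangle=0$. By $\theta$-invariance,
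\[
\langle\lambda_s,e_t\rangle=0\qquad\text{for all } t\in P_w.
\]
This rules out $s\in P_w$, where $\lambda_s$ is a non-zero vector in the span of these $e_t$ by (A3). Now (A2) shows that $s$ commutes with every $t\in P_w$. Together with $O_s\subseteq K$, this gives $s\notin\Sigma_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that two BT strata in the same $\JJ$-stratum are equal. We may move both by an element of $\JJ$. By \eqref{eq:bruhatJ} and Proposition~\ref{prop:BT}~(1), we can thus take them to be $Y(w)$ and $\dot uY(w')$ with $u\in\tW^\theta$. Comparing the values of $\inv_K(1,-)$ shows that $u\in W_a$.

The shortest elements of $W_{Q_w}u$ and of $uW_{P_{w'}}$ are unique, hence $\theta$-fixed. They therefore differ from $u$ by $\theta$-fixed elements of $W_{Q_w}$ and $W_{P_{w'}}$, whose lifts to $\JJ$ stabilize $Y(w)$ and $Y(w')$, respectively. Shortening $u$ repeatedly, we may assume that it is the shortest element of both cosets.

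Suppose that $u\ne1$, and choose $s\in\tSS$ with $\ell(su)<\ell(u)$. Then $s\notin Q_w$, so $\beta_s$ takes a positive value on $M_w$ by Lemma~\ref{lem:signs}. On the other hand, $\theta(u)=u$ gives $\ell(tu)<\ell(u)$ for all $t\in O_s$, and hence
\[
\ell(tup)<\ell(u)+\ell(p)=\ell(up)\qquad\text{for all } p\in W_{P_{w'}}.
\]
By (A1), $\beta_s\le0$ on $uM_{w'}$. This contradicts Lemma~\ref{lem:detect}.

So $u=1$. By Lemma~\ref{lem:detect}, the same functions $\beta_s$ take a negative value on $M_w$ and on $M_{w'}$. Thus $P_w=P_{w'}$ by Lemma~\ref{lem:signs}, and $w=w'$ by Proposition~\ref{prop:BT}~(2).
\end{proof}

\begin{example}
Consider type $\tilde B_m$ with $\theta$ acting trivially on $\tSS$ and $K=\tSS\setminus\{s_m\}$, the case that requires a separate argument at the end of \cite{G}. In the usual coordinates $\xi_1,\dots,\xi_m$, we have $v=(\frac12,\dots,\frac12)$, and $\beta_{s_0}$, $\beta_{s_1}$ are positive multiples of $1-\xi_1-\xi_2$ and $\xi_1-\xi_2$. For the elements $s_m\cdots s_2\tau$, $s_m\cdots s_2s_1\tau$ and $s_m\cdots s_2s_0\tau$, the sets $M_w$ are
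\[
\{\tfrac12\}\times C,\qquad\{-\tfrac12,\tfrac12\}\times C,\qquad\{\tfrac12,\tfrac32\}\times C,\qquad\text{where } C=\{\pm\tfrac12\}^{m-1}.
\]
The function $\beta_{s_1}$ takes a negative value only on the second set, and $\beta_{s_0}$ only on the third.
\end{example}

\subsection{The non-basic case}\label{sec:nonbasic}

Now let $G$ be adjoint with connected affine Dynkin diagram, and let $\tSS\setminus K$ have one element. Let $b$ be non-basic with $X(\mu,b)_K\ne\emptyset$. In this case the BT strata are, by definition, the individual points. For completeness we write out the argument indicated in \cite[Remark 3.5]{G}.

We use the following description from \cite[Theorem 5.2.1 and \S6]{GH}. One has
\[
X(\mu,b)_K=\bigcup_{w\in E}\pi(X_w(b)),
\]
where $E\subseteq\Adm(\mu)\cap{}^K\tW$ consists of $\sigma$-straight elements representing the class of $b$, and each of these $X_w(b)$ is a single $\JJ_b$-orbit. The set $E$ has one element, except in the cases of \cite[6.4, 6.6]{GH}. There it can consist of two elements conjugate under $\tau$, and $\tau$ normalizes $\brK$. (As G\"ortz pointed out, this exception is missing from \cite[Theorem B~(2)]{GH}.)

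In the exceptional cases $\tau\ne1$ fixes the vertex $v$, which is therefore not special. By the classification \cite[Theorem 5.1.2]{GH}, the type is then $\tilde B_m$ or $\tilde C_2$. So $\tau$ is the only non-trivial element of length $0$, and $\sigma(\tau)=\tau=\tau^{-1}$ in $\tW$.

As in \cite{G}, we choose $b$ to be a lift of an element of $E$.

\begin{proposition}\label{prop:nonbasic}
Each $\JJ_b$-stratum of $X(\mu,b)_K$ is a single point.
\end{proposition}

\begin{proof}
Let $b$ lift $w\in E$. Then $\brI\in X_w(b)$, and if $E$ has a second element $w'$, then $\tau\brI\in X_{w'}(b)$. Hence every point of $X(\mu,b)_K$ has the form $j\omega\brK$, where $j\in\JJ_b$ and $\omega$ normalizes $\brK$. If $g\brK$ lies in the same $\JJ_b$-stratum, then $j^{-1}g\in\brK\omega\brK=\omega\brK$, so $g\brK=j\omega\brK$.
\end{proof}

\begin{thebibliography}{GHN}

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

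\bibitem[CV]{CV} M.~Chen, E.~Viehmann, \emph{Affine Deligne-Lusztig varieties and the action of $J$}, J.~Algebraic Geom. \textbf{27} (2018), 273--304.

\bibitem[G]{G} U.~G\"ortz, \emph{Stratifications of affine Deligne-Lusztig varieties}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4675--4699; arXiv:1802.02225.

\bibitem[GH]{GH} U.~G\"ortz, X.~He, \emph{Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. \textbf{3} (2015), 323--353; arXiv:1311.6263.

\bibitem[GHN]{GHN} U.~G\"ortz, X.~He, S.~Nie, \emph{Basic loci of Coxeter type with arbitrary parahoric level}, Canad. J. Math. \textbf{76} (2024), 126--172; arXiv:2006.08838.

\bibitem[HR]{HR} T.~Haines, M.~Rapoport, \emph{On parahoric subgroups}, Adv. Math. \textbf{219} (2008), 188--198.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. \textbf{38} (1976), 101--159.

\bibitem[Ri]{Ri} T.~Richarz, \emph{On the Iwahori Weyl group}, Bull. Soc. Math. France \textbf{144} (2016), 117--124; numbering as in arXiv:1310.4635.

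\bibitem[Sh]{Sh} R.~Shimada, \emph{The Bruhat-Tits stratification and the $\JJ$-stratifications of affine Deligne-Lusztig varieties}, preprint, arXiv:2612.40249.

\bibitem[VW]{VW} I.~Vollaard, T.~Wedhorn, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II}, Invent. Math. \textbf{184} (2011), 591--627.

\end{thebibliography}

\end{document}
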